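\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ft}{ft}

\begin{document}

\title{Markov Groups of PCF quadratic polynomials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R32, 20E08, 37P15}
\keywords{Markov process, post-critically finite, wreath product}

\begin{abstract}
Let $f\in\Z[x]$ be an irreducible, monic, post-critically finite quadratic polynomial. A Markov process of Boston and Jones models the factorization of the iterates of $f$ modulo primes $p\equiv1\pmod 4$. Goksel proved, with some conjugates of $x^2-2$ left aside, that at each level the predicted statistics are the cycle statistics of a group of automorphisms of the binary rooted tree. We give a short proof that handles all such $f$ at once. The allowable transitions of the process are the fibers of a homomorphism of finite groups, and one step of the process amounts to taking the pre-image of a subgroup.
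\end{abstract}
\maketitle

\section{Introduction}
Let $f(x)\in\Z[x]$ be a monic quadratic polynomial whose iterates $f^n$ are separable. Joining each root $\beta$ of an iterate to $f(\beta)$ arranges the roots of $x,f,\dots,f^n$ into a complete binary rooted tree $T_n$. The Galois group $G_n(f)$ of $f^n$ over $\Q(i)$ is then a subgroup of $\Aut(T_n)$, and its cycle types on the leaves describe how $f^n$ factors modulo the primes $p\equiv 1\pmod 4$.

We are concerned with the case where $f$ is \textbf{post-critically finite} (PCF), that is, its critical point has a finite orbit. These are the polynomials
\begin{equation}\label{eq:f}
f(x)=(x+a)^2-a-e,\qquad a\in\Z,\quad e\in\{0,1,2\},
\end{equation}
which are conjugate to $x^2$, $x^2-1$ and $x^2-2$.

In \cite{BJ}, Boston and Jones modeled the factorization of $f^n$ by a Markov process. Its predictions can differ from the true statistics, but in their computations they were still the cycle statistics of a subgroup of $\Aut(T_n)$. Goksel \cite{G} restricted the process to primes $p\equiv1\pmod 4$ and called the result the even Markov model; we recall it in Section 2. The purpose of this paper is to give a short proof of his main theorems, in the following form.

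\begin{theorem}\label{thm:main}
Let $f$ be as in \eqref{eq:f} and irreducible over $\Q$. For every $n\ge1$ there is a subgroup $M_n(f)\le\Aut(T_n)$ in which each cycle type occurs with exactly the frequency predicted by level $n$ of the even Markov model of $f$.
\end{theorem}

The cases $e=0,1$ are \cite[Theorem 1.1]{G}, and the case $e=2$ with $a=2\pm b^2$, $b\in\Z$, is \cite[Theorem 1.2]{G}. The other values of $a$ for $e=2$ were left open there.

The proof in \cite{G}, which is the only one we know of, takes the three families in turn. For each it writes down generators, determines a chain of normal subgroups, and computes cycle statistics coset by coset in a simultaneous induction. San Mart\'in Mart\'inez \cite{SM} has since constructed analogous groups for cubic polynomials, again by generators, and described them by sign conditions in order to compare them with Galois groups.

We avoid generators and coset computations by letting a permutation carry labels on the leaves. The labels retain the types on which the process depends, which a bare cycle type forgets. A single homomorphism then produces the group at level $n+1$ as the pre-image of the group at level $n$. The only outside result we use is Chebotarev's density theorem, which supplies the first level.

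Several ingredients have precedents. Multiplying labels along a cycle is the classical cycle product in a wreath product \cite[Section 4.2]{JK}. Ab\'ert and Vir\'ag \cite[Proposition 2.5]{AV} showed that the cycles of a random element of a full iterated wreath product form a branching process, and Lemma \ref{lem:lift} is a version of this with types. The equations \eqref{eq:P} are a variant of the parity conditions by which Benedetto, Ghioca, Juul and Tucker \cite{BGJT1,BGJT2}, after \cite{Pink} and \cite{ABCCF}, describe the arboreal Galois groups of PCF quadratic polynomials.

Section 2 defines the model. The proof of Theorem \ref{thm:main} consists of one lemma in Section 3 and two in Section 4. The rest is not needed for it: Section 5 shows that our groups contain $G_n(f)$, and Section 6 extends the theorem to number fields and to primes $p\equiv 3\pmod 4$.

\section{The Markov process and the main problem}
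The definitions in this section are those of \cite{BJ} and \cite[Section 2]{G}, written additively: the letters $\mathsf s$ (square) and $\mathsf n$ (non-square) become $0$ and $1$.

Fix $f$ as in Theorem \ref{thm:main}. Let $c=-a$ be its critical point, put $c_j=f^j(c)$, and let $c_1,\dots,c_o$ be the distinct points of the post-critical orbit. Define $m\in\{1,\dots,o\}$ by $c_{o+1}=c_m$. Put $k=o$ if $c$ is periodic, and otherwise let $k=m-1$ be the size of the tail. Thus
\begin{equation}\label{eq:km}
\text{either}\quad k=o\text{ and }m=1,\qquad\text{or}\quad 1\le k<o\text{ and }m=k+1.
\end{equation}
For $e=0,1,2$ we have $(o,k)=(1,1),(2,2),(2,1)$, respectively. Let $V=\F_2^{\,o}$, and for $t\in V$ put
\[
f(t)=(t_2,\dots,t_o,t_m).
\]

\begin{definition}
Let $p$ be an odd prime. The \textbf{type} of a monic irreducible $h\in\F_p[x]$ is the vector $t\in V$ with $t_j=0$ if $h(c_j)$ is a square in $\F_p$, and $t_j=1$ otherwise. The \textbf{factorization type} of a monic polynomial over $\F_p$ is the formal commutative product of the symbols $[\text{type of }h,\deg h]$ over its monic irreducible factors $h$.
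\end{definition}

\begin{definition}\label{def:step}
One step of the \textbf{Markov process} replaces each symbol $[t,d]$ of a formal product, independently of the others, as follows.
\begin{itemize}
\item[(i)] If $t_1=1$, it becomes $[f(t),2d]$.
\item[(ii)] If $t_1=0$, it becomes $[u,d][v,d]$, where $(u,v)$ is chosen uniformly among the \textbf{allowable pairs}, namely those with
\[
u+v=f(t),\qquad u_o=v_k,\qquad u_k=v_o .
\]
\end{itemize}
\end{definition}

Counting ordered or unordered pairs in (ii) gives the same process, since for a given $t$ either every allowable pair has $u=v$ or none does.

\begin{definition}
The \textbf{level $1$ data} of the \textbf{even Markov model} assign to each formal product the density, among the primes $p\equiv1\pmod4$, of those for which it is the factorization type of $f$ modulo $p$. The \textbf{level $n$ data} are the probability distribution obtained from this by $n-1$ steps of the Markov process.
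\end{definition}

Keeping only the degrees $d$ turns the level $n$ data into a distribution on the partitions of $2^n$. The main problem is to realize it as the distribution of cycle types in a subgroup of $\Aut(T_n)$. Such a subgroup is called a level $n$ even \textbf{Markov group} of $f$.

\section{Preliminaries from group theory}
Identify the leaves of $T_n$ with the set $L_n$ of words of length $n$ over $\F_2$, and put $W_n=\Aut(T_n)$. For a finite group $A$, an element $(g;(\lambda_w))$ of the wreath product $A\wr W_n$ consists of $g\in W_n$ and a \textbf{label} $\lambda_w\in A$ for each $w\in L_n$. The multiplication is
\begin{equation}\label{eq:mult}
(g;(\lambda_w))\,(g';(\lambda'_w))=(gg';(\lambda_{g'(w)}\lambda'_w)).
\end{equation}

We write the elements of $V\wr W_1$ as triples $(\eps;u,v)$, where $\eps\in\F_2=W_1$ and $u,v$ are the labels at $0,1$. By \eqref{eq:mult}, we multiply two triples by adding them, after exchanging $u$ and $v$ in the left one if the right one has $\eps=1$.

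We use the standard identification $(V\wr W_1)\wr W_n=V\wr W_{n+1}$. Under it, $g\in W_n$ with labels $(\eps_w;u_w,v_w)$ becomes the automorphism $w\delta\mapsto g(w)(\delta+\eps_w)$, $\delta\in\F_2$, with label $u_w$ at $w0$ and $v_w$ at $w1$.

\begin{definition}
The \textbf{factorization type} of $\gamma=(g;(\lambda_w))\in V\wr W_n$ is
\[
\ft(\gamma)=\prod_C\Big[\sum_{w\in C}\lambda_w,\ |C|\Big],
\]
where $C$ runs over the cycles of $g$ on $L_n$, fixed points included. The \textbf{data} of a subgroup $\Gamma\le V\wr W_n$ are the distribution of $\ft(\gamma)$ for a uniformly random $\gamma\in\Gamma$.
\end{definition}

\begin{lemma}\label{lem:lift}
Let $P\le V\wr W_1$, and let $\tau\colon P\to V$ be a surjective homomorphism. For $\Gamma\le V\wr W_n$, let
\[
\Gamma^+\le P\wr W_n\le V\wr W_{n+1}
\]
be its pre-image under the homomorphism $P\wr W_n\to V\wr W_n$ that applies $\tau$ to every label. Then the data of $\Gamma^+$ arise from those of $\Gamma$ by treating each symbol $[t,d]$ independently, as follows: choose $(\eps;u,v)\in\tau^{-1}(t)$ uniformly, and replace $[t,d]$ by
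\begin{equation}\label{eq:rule}
[u,d][v,d]\quad\text{if }\eps=0,\qquad\qquad [u+v,2d]\quad\text{if }\eps=1.
\end{equation}
\end{lemma}

\begin{proof}
The fibers of $\tau$ all have the same size. So we obtain a uniform element $\gamma^+=(g;(\pi_w))$ of $\Gamma^+$ by first choosing $\gamma=(g;(\lambda_w))\in\Gamma$ uniformly, and then choosing the $\pi_w\in\tau^{-1}(\lambda_w)$ uniformly and independently. Fix $\gamma$. Let $C=(w_1,\dots,w_d)$ be a cycle of $g$ whose labels have sum $t$, and put
\[
\pi=\pi_{w_d}\cdots\pi_{w_1}=(\eps;u,v).
\]
Whatever the other factors are, $\pi_{w_1}\mapsto\pi$ is a bijection from $\tau^{-1}(\lambda_{w_1})$ to $\tau^{-1}(t)$. Hence $\pi$ is uniform in $\tau^{-1}(t)$. The products for different cycles are independent, as they involve disjoint sets of $\pi_w$.

By \eqref{eq:mult}, $\pi$ is the label of $(\gamma^+)^d$ at $w_1$. This means that $d$ applications of $\gamma^+$ carry $w_10$ to $w_1\eps$ and $w_11$ to $w_1(1+\eps)$, and that the labels collected along these two paths have sums $u$ and $v$. If $\eps=0$, the paths are two cycles of length $d$. If $\eps=1$, they join into one cycle of length $2d$. So the $2d$ leaves above $C$ contribute \eqref{eq:rule} to $\ft(\gamma^+)$.
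\end{proof}

\section{Conjugates of $x^2$, $x^2-1$ and $x^2-2$}
We prove a statement that keeps track of the types as well as the degrees.

\begin{theoremA}
For every $n\ge1$ there is a subgroup $\Gamma_n\le V\wr W_n$ whose data are the level $n$ data of the even Markov model of $f$.
\end{theoremA}

We deal first with the transitions and then with level $1$. Define
\begin{gather}
P=\{(\eps;u,v)\in V\wr W_1:\ u_o+v_k=u_k+v_o=\eps\},\label{eq:P}\\
\tau(\eps;u,v)=(\eps,\ u_1+v_1,\ \dots,\ u_{o-1}+v_{o-1})\in V.\label{eq:tau}
\end{gather}

\begin{lemma}\label{lem:P}
The set $P$ is a subgroup, $\tau\colon P\to V$ is a surjective homomorphism, and for this pair the rule \eqref{eq:rule} is one step of the Markov process.
\end{lemma}

\begin{proof}
The set $P$ is a linear subspace of $\F_2\times V\times V$ and $\tau$ is a linear map, and both are unchanged by exchanging $u$ and $v$. So $P$ is a subgroup and $\tau$ is a homomorphism. It is surjective because $\eps$ and the $u_j,v_j$ with $j<o$ can be prescribed freely, after which \eqref{eq:P} can be solved for $u_o,v_o$.

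The equation $\tau(\eps;u,v)=t$ says that $\eps=t_1$ and that $u+v$ agrees with $f(t)$ in the first $o-1$ digits. On $P$ the last digits then agree too, by \eqref{eq:km}: if $k=o$, then $u_o+v_o=\eps=t_1=t_m$, and if $k<o$, then $u_o+v_o=u_k+v_k=t_{k+1}=t_m$. Therefore
\[
\tau^{-1}(t)=\{(t_1;u,v):\ u+v=f(t),\ \ u_o+v_k=u_k+v_o=t_1\}.
\]
For $t_1=1$, the rule \eqref{eq:rule} thus gives $[f(t),2d]$. For $t_1=0$, it gives $[u,d][v,d]$ with $(u,v)$ a uniformly chosen allowable pair.
\end{proof}

We use Chebotarev's theorem in its usual form \cite[Section 2.1]{Serre}: if $E/K$ is a finite Galois extension of number fields, the primes of $K$ with a given Frobenius conjugacy class $\mathcal C\subseteq\Gal(E/K)$ have natural density $|\mathcal C|/[E:K]$.

\begin{lemma}\label{lem:one}
The level $1$ data are the data of a subgroup $\Gamma_1\le V\wr W_1$.
\end{lemma}

\begin{proof}
The roots $\alpha_0,\alpha_1$ of $f$ are distinct and irrational. For $w\in L_1$ and $1\le j\le o$, choose a square root $r_j(w)$ of $c_j-\alpha_w\ne0$. These square roots generate a Galois extension $E$ of $\Q(i)$. For $\sigma\in\Gal(E/\Q(i))$, define $\rho_1(\sigma)=(g;(\lambda_w))\in V\wr W_1$ by
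\begin{equation}\label{eq:rho}
\sigma(\alpha_w)=\alpha_{g(w)},\qquad \sigma(r_j(w))=(-1)^{\lambda_{w,j}}\,r_j(g(w)),
\end{equation}
where $\lambda_{w,j}$ is the $j$th digit of $\lambda_w$. By \eqref{eq:mult}, $\rho_1$ is a homomorphism, and it is clearly injective. Let $\Gamma_1$ be its image.

Let $p\equiv1\pmod 4$ be a large prime, and reduce modulo any prime of $E$ above $p$. The $\alpha_w$ stay distinct and the $r_j(w)$ stay non-zero. As $p$ splits in $\Q(i)$, the Frobenius element $\sigma$ acts on the residue field as the $p$th power map. So the irreducible factors of $f$ modulo $p$ are the polynomials $h=\prod_{w\in C}(x-\alpha_w)$, with $C$ a cycle of $g$. Put $R=\prod_{w\in C}r_j(w)$ and $t=\sum_{w\in C}\lambda_w$. Then
\[
h(c_j)=R^2\qquad\text{and}\qquad R^p=(-1)^{t_j}R,
\]
so $h(c_j)$ is a square in $\F_p$ exactly when $t_j=0$. Hence $f$ modulo $p$ has factorization type $\ft(\rho_1(\sigma))$. Each such $p$ lies under two primes of $\Q(i)$ of norm $p$, and the remaining primes of $\Q(i)$ have density zero. The lemma now follows from Chebotarev's theorem.
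\end{proof}

\begin{proof}[Proof of Theorem A and Theorem \ref{thm:main}]
Take $\Gamma_1$ from Lemma \ref{lem:one}, and put $\Gamma_{n+1}=\Gamma_n^+$, using \eqref{eq:P} and \eqref{eq:tau}. Lemmas \ref{lem:lift} and \ref{lem:P} give Theorem A by induction.

Let $M_n(f)$ be the image of $\Gamma_n$ under the homomorphism $V\wr W_n\to W_n$ that forgets the labels. A uniform element $\gamma\in\Gamma_n$ maps to a uniform element of $M_n(f)$, whose cycle lengths are the degrees in $\ft(\gamma)$. This proves Theorem \ref{thm:main}.
\end{proof}

\begin{example}
The induction can start from any subgroup $\Gamma_1\le V\wr W_1$. The level $1$ data displayed in \cite[Sections 4--6]{G} come from the following subgroups of $P$.
\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|l}
Model & $e$ & $\Gamma_1$ & factorization types of the elements\\ \hline
1 & 0 & $P$ & $2\times[\mathsf n,2]$,\ \ $[\mathsf n,1]^2$,\ \ $[\mathsf s,1]^2$\\
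2 & 0 & $P\cap\{\eps=0\}$ & $[\mathsf n,1]^2$,\ \ $[\mathsf s,1]^2$\\
4 & 2 & $P\cap\{u_1=v_1\}$ & $2\times[\mathsf{ss},2]$,\ \ $[\mathsf{nn},1]^2$,\ \ $[\mathsf{ss},1]^2$\\
5 & 1 & $P$ & $4\times[\mathsf{nn},2]$,\ \ $4\times[\mathsf{sn},2]$,\ \ $2\times[\mathsf{nn},1][\mathsf{sn},1]$,\\
 & & & $2\times[\mathsf{ns},1][\mathsf{ss},1]$,\ \ $[t,1]^2$ for each $t\in V$\\
6 & 1 & $P\cap\{u_1=v_1\}$ & $4\times[\mathsf{sn},2]$,\ \ $[t,1]^2$ for each $t\in V$
\end{tabular}
\end{center}
The auxiliary Model 3, whose transitions are modified, is obtained for $e=2$ by starting from $\Gamma_1=P$ and applying Lemma \ref{lem:lift} to the group $\{(\eps;u,v):u_1=u_2,\ v_1=v_2\}$, with the same formula for $\tau$.

For special values of $a$, the true densities differ from the displayed ones. For instance, $(x-5)^2+4$ is listed under Model 5, although it splits modulo every $p\equiv1\pmod4$. The theorem holds for either choice of level $1$ data: Lemma \ref{lem:one} covers the true densities, and the table covers the displayed ones.
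\end{example}

\section{From Markov groups to Galois groups}
Goksel conjectured that his groups contain a copy of $G_n(f)$ \cite[Conjecture 7.1]{G}; see \cite{W} for the state of the group-theoretic approach to this. We prove the containment for the groups of Section 4, which we have not matched with the generators in \cite{G}. Square roots are normalized in a similar way in \cite[Section 3]{BGJT2}.

\begin{proposition}
For a suitable indexing of the roots, $G_n(f)\le M_n(f)$ for all $n\ge1$.
\end{proposition}

\begin{proof}
Suppose that we have indexed the roots $\alpha_w$ of $f^n$ by $w\in L_n$ and chosen square roots $r_j(w)$ of $c_j-\alpha_w$. They are non-zero, since $\alpha_w$ is irrational. Then \eqref{eq:rho} defines $\rho_n\colon\Gal(\overline\Q/\Q(i))\to V\wr W_n$. It suffices to arrange, by induction, that the image of $\rho_n$ lies in $\Gamma_n$. For $n=1$ this is the definition of $\Gamma_1$.

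We have $f(x)=(x-c)^2+c_1$ and $c_o+c_k=2c$. So the two roots $\beta,\beta'$ of $f(x)-\alpha_w$, in either order, satisfy $(c_j-\beta)(c_j-\beta')=c_{j+1}-\alpha_w$ and $c_o-\beta=-(c_k-\beta')$. We can therefore make the choices at level $n+1$ so that, for $\delta\in\F_2$ and $j<o$,
\[
\alpha_{w\delta}=c+(-1)^\delta i\,r_1(w),\qquad r_j(w0)\,r_j(w1)=r_{j+1}(w),\qquad \frac{r_o(w\delta)}{r_k(w(1+\delta))}=(-1)^\delta i .
\]
(If $k=o$, the two instances of the last equation are equivalent.) Let $t$ be the label of $\rho_n(\sigma)$ at $w$, and let $(\eps;u,v)$ be the label of $\rho_{n+1}(\sigma)\in(V\wr W_1)\wr W_n$ at $w$. Applying $\sigma$ to the three equations gives, in turn,
\[
\eps=t_1,\qquad u_j+v_j=t_{j+1},\qquad u_o+v_k=u_k+v_o=\eps .
\]
So $(\eps;u,v)$ lies in $P$ and has image $t$ under $\tau$. Hence $\rho_n(\sigma)\in\Gamma_n$ implies $\rho_{n+1}(\sigma)\in\Gamma_{n+1}$.
\end{proof}

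\section{Final remarks}
Lemma \ref{lem:P} uses nothing about $f$ beyond \eqref{eq:km}, and Lemma \ref{lem:one} needs only that the roots of $f$ are distinct and different from the $c_j$. So the same proof gives Theorem A and Theorem \ref{thm:main} for every monic PCF quadratic polynomial over a number field $K\ni i$ whose post-critical orbit avoids $0$, with densities taken over the primes of $K$. This includes the conjugates of $x^2+i$ raised in \cite[Section 8]{G}.

One can also allow all odd primes, as in \cite[Question 2.12]{G}. For $p\equiv3\pmod4$, the rule for linear factors is reversed. The symbol $[t,1]$ becomes $[f(t),2]$ if $t_1=0$. If $t_1=1$, it becomes $[u,1][v,1]$, uniformly subject to $u+v=f(t)$ and $u_o+v_k=u_k+v_o=1$. (The last condition is automatic for $e=0,1$. For $e=2$, where \cite{G} does not spell out the rule, it is forced by $c_o-\beta=-(c_k-\beta')$.) To realize this model, add to each type a digit $t_0$, equal to $1$ exactly when $(-1)^d$ is a non-square, and use
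\begin{gather*}
P'=\{(\eps;u,v):\ u_0=v_0,\ \ u_o+v_k=u_k+v_o=\eps+u_0\},\\
\tau'(\eps;u,v)=(u_0,\ \eps+u_0,\ u_1+v_1,\ \dots,\ u_{o-1}+v_{o-1}).
\end{gather*}
As in Lemma \ref{lem:P}, $\tau'$ is a surjective homomorphism. Its fiber over $(t_0,t)$ is given by $u_0=v_0=t_0$ and $\eps=t_0+t_1$, together with the same conditions on the other digits as in $\tau^{-1}(t)$. So \eqref{eq:rule} is the old rule when $t_0=0$ and the reversed rule when $t_0=1$. The proof of Lemma \ref{lem:one} works over $\Q$ once we put $r_0(w)=i$, and Lemma \ref{lem:lift} then gives the required group at every level.

\end{document}
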